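\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Af}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\BunBb}{\overline{\Bun}_B}
\newcommand{\QM}{\on{QM}}
\newcommand{\Sec}{\on{Sec}}

\begin{document}

\title{Singularities of spaces of quasi-maps in higher genus}
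\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{Motivation}

\sssec{}
Let $C$ be a smooth connected projective complex curve of genus $g$, and let $G$ be a reductive group with a Borel subgroup $B$. The maps $C\to G/B$ of a given degree form a quasi-projective scheme. It has a compactification due to Drinfeld, whose points are called {\it quasi-maps}.

For $C=\PP^1$ the geometry of these spaces is well understood. The space of maps is smooth and irreducible (\cite{Th}, \cite{KP}). The space of quasi-maps is normal and has rational singularities, by the work of Braverman--Finkelberg and Kato (\cite{BF1}, \cite{BF2}, \cite{Ka1}, \cite{Ka2}). This last fact is what allows one to compute the quantum $K$-theory of $G/B$ by means of quasi-maps.

The purpose of this paper is to prove the corresponding statement, in large degree, for a curve of any genus.

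\sssec{}
In positive genus the question is non-trivial even before compactifying. For example, a multiple cover of a line in the Grassmannian $\on{Gr}(2,4)$ has a non-zero obstruction space, however large its degree is.

The difficulty can be located as follows. Quasi-maps form a fiber of the projection $p:\BunBb\to\Bun_G$, where $\BunBb$ is Drinfeld's compactification of the stack of $B$-bundles. The singularities of $\BunBb$ are the same for all curves. On $\PP^1$ the trivial bundle is an open point of $\Bun_G$, so the fiber over it has these same singularities. For $g>0$ one has to control the singularities of the map $p$ as well.

\sssec{}
Here is what was known for $g>0$. Irreducibility and generic smoothness in large degree were proved for Quot schemes in \cite{BDW} and \cite{PR}, and for spaces of parabolic reductions of a $G$-bundle by Holla \cite{Ho}. Explicit bounds for elliptic curves on several homogeneous spaces are given in \cite{PP}. Gangopadhyay and Sebastian \cite{GS} showed that Quot schemes of large degree are normal local complete intersections. To our knowledge, for a general $G$ the rationality of singularities was not known for maps or for quasi-maps, and neither was the normality of the space of quasi-maps.

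\ssec{Survey of the main results}

\sssec{}
We treat all fibers of $p$ at once. To a $G$-bundle $E$ we attach a number $\|E\|\geq 0$, which vanishes for the trivial bundle. The degree $d$ of a quasi-map has one component $d_i$ for each simple root. Theorem \ref{main} provides a constant $c$, depending only on $G$, with the following property.

\medskip

\noindent{\it If $d_i\geq c\,(g+1+\|E\|)$ for all $i$, then the space of quasi-maps of degree $d$ to $E/B$ is a variety of the expected dimension with rational singularities.}

\medskip

In particular, this space is normal and Cohen--Macaulay. The curve and the bundle are arbitrary, and there is no restriction on the ratios of the $d_i$. The linear dependence on $g$ and $\|E\|$ cannot be improved. We make no attempt to find the best $c$.

Theorem \ref{parabolic} gives the same conclusion for honest maps to any flag variety $G/P$. Compactifications for $P\neq B$ are not considered here.

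\sssec{}
Let us outline the proof. Locally, the space of quasi-maps is a fiber of a map $\Psi$ from a {\it zastava space} $Z$ to an affine space. The dimension of $Z$ grows with $d$. The components of $\Psi$ are homogeneous for a torus action, and their number and degrees do not grow with $d$.

The space $Z$ projects to a space of divisors on $C$. Over a reduced divisor, $\Psi$ is a system of forms in many variables. We show that its singular locus has large codimension, by an induction along the central series of the unipotent group. This is the situation of Birch's theorem \cite{Bi}, and it forces the singularities to be rational. The principle that singularities improve when many independent variables are present is also behind \cite{GH} and \cite{GHL}.

Over a general divisor we use a second induction, on the number of simple roots for which almost all of the degree is carried by the defect of the quasi-map. At each step the locus which is not yet under control is so small that a few additional homogeneous equations push it into the fixed locus of a one-parameter subgroup. There are too few of them to destroy the positivity of the degrees of the canonical module. The criterion of Flenner and Watanabe and the deformation theorem of Elkik then apply.

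\ssec{Contents}

Section 1 recalls quasi-maps and their local models. In Section 2 we state the results and reduce the parabolic case to the principal one. Section 3 deals with reduced divisors, and Section 4 contains the proof of the main theorem.

\ssec{Conventions}

\sssec{The group}
The ground field is $\CC$. The group $G$ is connected and reductive, is not a torus, and has simply connected derived group. We fix opposite Borel subgroups $B,B^-$ with intersection $T$, and denote by $U^-$ the unipotent radical of $B^-$. The simple roots and coroots are $\alpha_i$ and $\alpha_i^\vee$, $i\in I$. We put $r=|I|$ and $N=\dim G/B$, and let $h$ be the largest height of a root. The sums of the positive roots and coroots are $2\rho$ and $2\rho^\vee$.

We choose weights $\omega_i$ with $\langle\omega_i,\alpha_j^\vee\rangle=\delta_{ij}$, and write $d_i=\langle\omega_i,d\rangle$ for a coweight $d$. We fix a Weyl-invariant norm $\|\cdot\|$ on coweights. The irreducible module of highest weight $\lambda$ is $V^\lambda$, with highest vector $v^\lambda$. For a $T$-bundle $\cT$, the line bundle attached to $\lambda$ is $\cT^\lambda$.

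A {\it constant} always depends on $G$ alone, and $O(x)$ is a quantity bounded in absolute value by a constant times $x$. For $x\in C$, the completed local ring and its fraction field are $\cO_x$ and $\cK_x$.

\sssec{Rational singularities} \label{rational}
A scheme with rational singularities is in particular reduced, normal and Cohen--Macaulay. We use the following facts about schemes of finite type.

\begin{itemize}
\item[(R1)] (Kempf, cf. \cite[\S 5.1]{KM}.) Let $X$ be reduced, equidimensional and Cohen--Macaulay, with a resolution $\pi:X'\to X$. Then $X$ has rational singularities if and only if $\pi_*\omega_{X'}=\omega_X$.

\item[(R2)] (\cite{El}.) If the quotient of a local ring by a regular sequence has rational singularities, then so does the ring.

\item[(R3)] (\cite{El}.) For a flat morphism, the set of points at which the fiber has rational singularities is open. If the base has rational singularities, then so does the total space at these points.

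\item[(R4)] (Bertini.) If $X$ has rational singularities, then so does a general member of a linear system on $X$ without base points.

\item[(R5)] (\cite{Bo}.) Rational singularities are inherited by good quotients by reductive groups.
\end{itemize}

We also use that a morphism from an equidimensional Cohen--Macaulay scheme to a smooth variety is flat wherever its fiber has the expected dimension. In particular, a homogeneous map of positively graded affine spaces is flat as soon as its zero fiber has the expected dimension.

\section{Quasi-maps and zastava spaces}

\ssec{Quasi-maps}

\sssec{}
Let $E$ be a $G$-bundle on $C$. A {\it quasi-map} $\kappa$ to $E/B$ consists of a $T$-bundle $\cL$ and injections of sheaves
$$\cL^\lambda\hookrightarrow V^\lambda_E,$$
given for all dominant $\lambda$ and subject to the Pl\"ucker relations. Its {\it degree} is the coweight $d$ with $\langle\lambda,d\rangle=-\deg\cL^\lambda$. If all the $\cL^\lambda$ are subbundles, $\kappa$ is a $B$-reduction of $E$.

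In general, saturating the $\cL^\lambda$ produces a $B$-reduction, whose degree we denote by $d'=d'(\kappa)$. It differs from $\kappa$ by the {\it defect}. The defect is a {\it colored divisor}, i.e. a sum $\sum_i\alpha_i^\vee D_i$ with $D_i$ effective divisors on $C$, and it has degree $d-d'$.

The pairs $(E,\kappa)$ form an algebraic stack, whose part of any fixed degree is representable and proper over $\Bun_G$ (\cite[\S 1.2]{BG}). We denote by $\BunBb$ this stack {\it with its reduced structure}, and by $p$ its projection to $\Bun_G$. Let $\QM^d(E)$ be the part of degree $d$ in the scheme-theoretic fiber of $p$ over $E$. It contains the scheme $\Sec^d(E/B)$ of $B$-reductions as an open subscheme. Its expected dimension is
$$e(d)=\langle 2\rho,d\rangle+N(1-g).$$

\sssec{}
Every $G$-bundle on $C$ has a $B$-reduction, and the degrees of any two quasi-maps to $E/B$ are congruent modulo the coroot lattice. We call a coweight {\it admissible} for $E$ if it lies in this congruence class.

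Let $\sigma$ be a $B^-$-reduction of $E$, with induced $T$-bundle $\cT$. It gives surjections $V^\lambda_E\to\cT^\lambda$. The {\it type} of $\sigma$ is the coweight $\tau$ with $\langle\lambda,\tau\rangle=\deg\cT^\lambda$. A coweight $d$ is admissible exactly when $d+\tau$ lies in the coroot lattice. Under the identification $E/B=E/B^-$, degree $d$ corresponds to type $-w_0(d)$. We put
$$\|E\|=\min_\sigma\|\tau\|,\qquad n(E)=g+1+\|E\|.$$

\ssec{Unipotent torsors}

\sssec{}
Fix a $T$-bundle $\cT$ of type $\tau$, and let $\cU$ be the twist of $U^-$ by $\cT$. A $B^-$-bundle inducing $\cT$ is the same as a $\cU$-torsor. For $0\leq k\leq h$, let $\cU_k$ be the quotient of $\cU$ by the root subgroups of height $>k$. Its Lie algebra is
$$\fu_k=\bigoplus_{\alpha>0,\ \on{ht}\alpha\leq k}\cT^{-\alpha}.$$
The adjoint torus $T_{ad}$ acts on $\cU_k$ by automorphisms. We normalize the action so that $t$ multiplies $\cT^{-\alpha}$ by $\alpha(t)$. Unless another cocharacter is specified, gradings refer to $\rho^\vee$, so that $\cT^{-\alpha}$ has weight $\on{ht}\alpha$.

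An effective divisor $S$ is {\it rigidifying} if $H^0(C,\cT^{-\alpha}(-S))=0$ for all $\alpha>0$. For such $S$, let $\Af_{k,S}$ be the moduli stack of $\cU_k$-torsors with a section over $S$.

\begin{lem} \label{affine}
There is a $T_{ad}$-equivariant isomorphism $\Af_{k,S}\simeq H^1(C,\fu_k(-S))$ which takes the trivial torsor to $0$. In particular, $\Af_{k,S}$ is an affine space of dimension $O(g+1+\|\tau\|+\deg S)$, with coordinates of degrees between $1$ and $h$.
\end{lem}

\begin{proof}
The objects have no automorphisms, since $S$ is rigidifying. The kernel ${\mathfrak v}$ of $\cU_k\to\cU_{k-1}$ is a central vector group, and $H^2$ vanishes on a curve. Hence $\Af_{k,S}\to\Af_{k-1,S}$ is a torsor under $H^1(C,{\mathfrak v}(-S))$. By induction its base is affine, so it has a section. The section can be chosen equivariant because $T_{ad}$ is reductive.
\end{proof}

\ssec{Zastava spaces}

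\sssec{} \label{zastava}
Let $\delta=\sum\delta_i\alpha_i^\vee$ with $\delta_i\geq0$, and put $|\delta|=\sum\delta_i$. Let $C^\delta$ be the variety of colored divisors of degree $\delta$. The zastava space $Z^\delta$ is the reduced scheme of triples $(D,\cP,s)$. Here $D\in C^\delta$, $\cP$ is a $\cU$-torsor, and $s$ is a section of $\cP$ away from $D$ such that the maps
$$s\cdot v^\lambda:\cT^\lambda(-\langle\lambda,D\rangle)\to V^\lambda_\cP$$
are regular on $C$. These maps form a quasi-map of degree $d=\delta-\tau$ for the $G$-bundle induced from $\cP$. The total order of the poles of $s\cdot v^{\omega_i}$ is $d'_i+\tau_i$.

For fixed $D$, the pair $(\cP,s)$ amounts to a collection of classes
$$u_x\in\cU(\cO_x)\backslash\cU(\cK_x),\qquad x\in\on{supp}D,$$
with the above bounds on the poles of $u_xv^\lambda$. We need the following properties. For the first three see \cite{FM} and \cite[\S\S 2--3]{BFGM}.

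\begin{itemize}
\item[(Z1)] $Z^\delta$ is irreducible of dimension $2|\delta|$ and affine over $C^\delta$.

\item[(Z2)] (Factorization.) Over the locus of disjoint divisors in $C^{\delta'}\times C^{\delta''}$, the pull-back of $Z^{\delta'+\delta''}$ is identified with $Z^{\delta'}\times Z^{\delta''}$ by taking the union of the collections $(u_x)$. The space $Z^{\alpha_i^\vee}$ is a line bundle over $C$. Its fiber at $x$ consists of the classes $\exp(ye_x)$, $y\in\CC$, where $e_x$ is a local generator of $\cT^{-\alpha_i}(x)$.

\item[(Z3)] \'Etale locally on $C^\delta$, and $T_{ad}$-equivariantly, $Z^\delta$ is isomorphic to the zastava space of the affine line. The latter is a closed subvariety of the space of tuples of $V^{\omega_i}$-valued polynomials of bounded degree.

\item[(Z4)] $Z^\delta$ has rational singularities. By (Z3) this is a statement about quasi-maps from $\PP^1$. It is proved in \cite{BF1} for simply laced groups; for the general case see \cite{BF2}, \cite{Ka1}, \cite{Ka2}.
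\end{itemize}

By (Z3), the structure sheaf of $Z^\delta$ is generated over that of $C^\delta$ by functions of weights $\omega_i-\mu$, where $\mu$ is a weight of $V^{\omega_i}$. These weights are sums of simple roots, and they belong to a finite set independent of $\delta$.

\sssec{} \label{charts}
A $B^-$-reduction $\sigma$ of $E$ will be called a {\it chart} if its type satisfies $\langle\alpha_i,\tau\rangle\geq 2g+1$ for all $i$. In this case $S=0$ is rigidifying. Forgetting $D$ and $s$ gives a $T_{ad}$-equivariant map
$$\Psi:Z^\delta\to\Af:=\Af_{h,0},\qquad \dim Z^\delta-\dim\Af=e(\delta-\tau).$$

The fiber $\Psi^{-1}(\sigma)$ is the open subscheme of $\QM^{\delta-\tau}(E)$ formed by the quasi-maps which are generically opposite to $\sigma$. Let us check that the scheme structures agree. The stack $\Bun^\tau_{B^-}$ is smooth over $\Bun_G$. Hence the open substack
$$\cZ\subset\BunBb\underset{\Bun_G}\times\Bun_{B^-}^\tau$$
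of generically opposite pairs is smooth over $\BunBb$, and so it is reduced. Its part of degree $\delta-\tau$ is the family of the zastava spaces for varying $\cT$. This family is locally trivial over $\Bun_T$, since it involves $\cT$ only near $D$. So its fibers are reduced, as required.

\sssec{} \label{good}
We say that $\kappa\in\QM^d(E)$ is {\it good} if at $\kappa$ the scheme $\QM^d(E)$ has dimension $e(d)$ and rational singularities.

In the situation of \ref{charts}, every point $z\in Z^\delta$ is a quasi-map for some bundle $E'$ with $\|E'\|\leq\|\tau\|$. By (Z4), it is good if and only if $\Psi$ is flat at $z$ and the fiber has rational singularities at $z$. By (R3), the good points form a $T_{ad}$-stable open subset of $Z^\delta$. Consequently, {\it a point is good if the closure of its $T_{ad}$-orbit contains a good point}.

\section{Main results on quasi-maps}

\ssec{The principal case}

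\begin{thm} \label{main}
There is a constant $c=c(G)$ with the following property. Let $E$ be a $G$-bundle on a curve of genus $g$, and let $d$ be an admissible coweight such that
$$d_i\geq c\,(g+1+\|E\|)\quad\text{for all } i\in I.$$

\smallskip

{\em (a)} $\QM^d(E)$ is reduced and irreducible of dimension $e(d)$, and $\Sec^d(E/B)$ is dense in it.

\smallskip

{\em (b)} $\QM^d(E)$ has rational singularities.

\smallskip

{\em (c)} The map $p:\BunBb\to\Bun_G$ is flat at every point of $\QM^d(E)$.
\end{thm}

\noindent{\it Remark.}
Take $G=SL(2)$ and $E=L\oplus L^{-1}$ with $\deg L=m\geq0$. Then $\|E\|$ is proportional to $m$. The subsheaves of $L$ give a family of quasi-maps of dimension $d+m$, whereas $e(d)=2d+1-g$. So (a) forces $d\geq m+g-1$, and the bound in the theorem has the correct order of growth.

\medskip

The proof passes through the following quantitative form of the existence of $B$-reductions (cf. \cite{DS}).

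\begin{prop} \label{existence}
There is a constant $b$ such that $E$ has a $B$-reduction of every admissible degree $d$ with $d_i\geq b\,n(E)$ for all $i$.
\end{prop}

\ssec{The parabolic case}

\sssec{}
Let $P\supset B$ be a parabolic subgroup, with Levi factor $M$ corresponding to $I_M\subset I$. The degree of a $P$-reduction is a coweight $\theta$ modulo the coroot lattice of $M$, so the numbers $\theta_j$, $j\notin I_M$, are well defined. We call $\theta$ admissible if it is the class of an admissible coweight. Let $\Sec^\theta(E/P)$ be the scheme of $P$-reductions of degree $\theta$. For the trivial bundle this is the scheme of maps $C\to G/P$.

\begin{thm} \label{parabolic}
Let $\theta$ be admissible, with $\theta_j\geq c\,(g+1+\|E\|)$ for all $j\notin I_M$. Then $\Sec^\theta(E/P)$ is an irreducible local complete intersection with rational singularities, of dimension
$$\langle2\rho-2\rho_M,\theta\rangle+(1-g)\dim G/P.$$
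\end{thm}

We deduce this at once from the two preceding statements.

\begin{proof}
Choose a lift $d^0$ of $\theta$ and put $d=d^0+2k\rho_M^\vee$. For large $k$, Theorem \ref{main} applies to $d$, and $\langle\alpha,d\rangle>2g-2$ for all positive roots $\alpha$ of $M$. The last condition makes $\Bun^d_{B\cap M}\to\Bun_M$ smooth. Hence so is its base change
$$\Sec^d(E/B)\to\Sec^\theta(E/P),$$
which has relative dimension $\langle2\rho_M,d\rangle+(1-g)\dim P/B$.

By Proposition \ref{existence} for the group $M$, the image of this map contains any prescribed pair of points once $k$ is large enough. The source is non-empty, irreducible, of dimension $e(d)$, and has rational singularities. So the target is irreducible, has rational singularities, and has the stated dimension. Finally, a scheme of sections of a smooth fibration is locally cut out by $h^1$ equations in a smooth scheme of dimension $h^0$, the cohomology being that of the normal bundle. Since the dimension is $h^0-h^1$, it is a local complete intersection.
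\end{proof}

By \cite{Mu}, the jet schemes of an irreducible local complete intersection with rational singularities are irreducible. This gives the following statement, in which the bound on the degree does not depend on $m$.

\begin{cor}
Under the assumptions of Theorem \ref{parabolic}, for every $m\geq0$ the scheme of $P$-reductions of degree $\theta$ of the pull-back of $E$ to $C\times\on{Spec}\CC[\epsilon]/\epsilon^{m+1}$ is irreducible of dimension $(m+1)\dim\Sec^\theta(E/P)$.
\end{cor}

\section{The case of reduced divisors}

\ssec{A criterion for graded rings}

The next lemma is the criterion of Flenner \cite{Fl} and Watanabe \cite{Wa}, in a version where the part of degree zero need not be a field.

\begin{lem} \label{cone}
Let $A=\bigoplus_{k\geq0}A_k$ be a finitely generated graded algebra. Put $X=\on{Spec}A$ and $X^0=\on{Spec}A_0\subset X$. Assume that:

\smallskip

{\em (i)} $X$ is equidimensional and Cohen--Macaulay;

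{\em (ii)} $X-X^0$ is dense in $X$ and has rational singularities;

{\em (iii)} the graded module $\Gamma(X,\omega_X)$ lives in positive degrees.

\smallskip

\noindent Then $X$ has rational singularities.
\end{lem}

\begin{proof}
By (i) and (ii), $X$ is reduced. Consider the weighted blow-up
$$\widetilde X=\on{Proj}\bigoplus_kA_{\geq k}=\bigl((X-X^0)\times\Af^1\bigr)/\Gm .$$
It is proper over $X$, is an isomorphism over $X-X^0$, and has rational singularities by (R5). The complement of $X-X^0$ in $\widetilde X$ is a divisor, which is fixed pointwise by $\Gm$. At a general point of any of its components, the normal coordinate has some degree $e>0$.

A non-zero section of $\omega_X$ of degree $k$ is a rational form on $\widetilde X$. Along such a component it either vanishes identically or has order $k/e-1$. This is an integer greater than $-1$, by (iii). So the form is a section of $\omega_{\widetilde X}$, and therefore it extends to a resolution of $\widetilde X$. We conclude by (R1).
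\end{proof}

\ssec{The singular locus}

\sssec{}
Fix a $T$-bundle $\cT$ of type $\tau$ and a rigidifying divisor $S$. Let $D$ be a finite subset of $C-S$, each point of which has a color $i\in I$. For $x\in D$ of color $i$, choose a local generator $e_x$ of $\cT^{-\alpha_i}(x)$.

For $y\in\CC^D$, let $\cP_y$ be the $\cU$-torsor which has a section $s$ over $C-D$ and sections $s_x$ over the discs around $x\in D$, related by
$$s=s_x\exp(y_xe_x).$$
Passing to $\cU_k$ and restricting $s$ to $S$, we obtain homogeneous maps
$$\Psi_{k,S,D}:\CC^D\to\Af_{k,S}.$$
In the situation of \ref{charts}, $\Psi_{h,0,D}$ is the restriction of $\Psi$ to the fiber of $Z^\delta$ over the reduced divisor $D$.

\begin{prop} \label{rank}
There are constants $a_0,\dots,a_h$ with the following property. Let $n\geq g+1+\|\tau\|+\deg S$ and $\ell\geq0$, and suppose that $D$ has at least $a_k(n+\ell)$ points of each color. Then:

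\smallskip

{\em (a)} $\Psi_{k,S,D}$ is flat;

\smallskip

{\em (b)} the points of its zero fiber at which it is not a submersion form a subset of codimension $\geq\ell$ in $\CC^D$.
\end{prop}

\begin{proof}
For $k=0$ the target is a point. Let $k\geq1$, and assume the proposition for $k-1$ and all $S$. Write $F_k\subset F_{k-1}\subset\CC^D$ for the zero fibers of $\Psi_{k,S,D}$ and $\Psi_{k-1,S,D}$. Put $R=\dim\Af_{k,S}=O(n)$. Let $z=O(n)$ be a non-negative integer bounding from above the degrees of the line bundles $\cT^\alpha\otimes\omega_C(S)$, $\alpha>0$. Choose a subset $A\subset D$ with exactly $z+\ell+2R$ points of each color.

\medskip

\noindent{\bf Step 1.}
For $y\in F_{k-1}$, the $\cU_{k-1}$-torsor induced from $\cP_y$ has a unique global section $s_0$ which agrees with $s$ on $S$. Define $g_x$ by $s_x(x)=s_0(x)g_x$. We claim that the resulting map
$$\gamma:F_{k-1}\to\prod_{x\in A}\cU_{k-1}|_x,\qquad y\mapsto(g_x),$$
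is flat.

Consider the homogeneous map
$$\Psi':\CC^D\to\CC^A\times\Af_{k-1,S+A},$$
which records $(y_x)_{x\in A}$ and the torsor with the sections $s$ on $S$ and $s_x$ at $x\in A$. Its zero fiber is that of $\Psi_{k-1,S+A,D-A}$. Since $|A|=O(n+\ell)$, the induction hypothesis applies to the latter map if $a_k$ is large enough. Thus the zero fiber of $\Psi'$ has the expected dimension, and $\Psi'$ is flat.

The fiber of $\Af_{k-1,S+A}\to\Af_{k-1,S}$ over $0$ is $\prod_{x\in A}\cU_{k-1}|_x$. So $\gamma$ is a base change of $\Psi'$ followed by the projection along $\CC^A$. This proves the claim.

\medskip

\noindent{\bf Step 2.}
Let $y\in F_k$. The differential of $\Psi_{k,S,D}$ at $y$ takes values in $H^1(C,\fu_k(-S))$. Up to sign, it sends $\partial/\partial y_x$ to the class of the principal part $\on{Ad}(g_x)e_x$ at $x$. Only the value of the transition function at $x$ enters, because $e_x$ has a simple pole. Only its image in $\cU_{k-1}$ enters, because the kernel of $\cU_k\to\cU_{k-1}$ is central.

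If the differential is not surjective, Serre duality gives a non-zero section $\varphi\in H^0(C,\fu_k^*\otimes\omega_C(S))$ such that
\begin{equation} \label{residue}
\on{Res}_x\langle\varphi,\on{Ad}(g_x)e_x\rangle=0\qquad\text{for all } x\in A.
\end{equation}

Fix such a $\varphi$. Choose a root $\alpha$ for which the component $\varphi_\alpha\in H^0(\cT^\alpha\otimes\omega_C(S))$ is non-zero, and a simple root $\alpha_i$ which occurs in $\alpha$. The $\on{Ad}(U^-)$-translates of the root vector for $-\alpha_i$ span the ideal generated by it, and this ideal contains the root space of $-\alpha$. Hence \eqref{residue} is a non-trivial equation on $g_x$ whenever $x$ has color $i$ and $\varphi_\alpha(x)\neq0$.

There are at least $\ell+2R$ such points in $A$, and their equations involve different factors of $\prod_{x\in A}\cU_{k-1}|_x$. By Step 1, the solutions of \eqref{residue} have codimension $\geq\ell+2R$ in $F_{k-1}$, and hence in $\CC^D$.

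\medskip

\noindent{\bf Step 3.}
The section $\varphi$ varies in a vector space of dimension $R$. So the subset in (b) has codimension $\geq\ell+R$, which proves (b). Outside of this subset, $F_k$ is smooth of codimension $R$. Thus $F_k$ has codimension $R$ everywhere, and (a) follows by homogeneity.
\end{proof}

\begin{cor} \label{reduced}
There is a constant $a$ with the following property. If $n\geq g+1+\|\tau\|+\deg S$ and $D$ has at least $an$ points of each color, then $\Psi_{h,S,D}$ is flat and surjective, its fibers are irreducible, and its zero fiber has rational singularities.
\end{cor}

\begin{proof}
Put $R=\dim\Af_{h,S}$ and apply Proposition \ref{rank} with $\ell=hR+1=O(n)$. Let $F$ be the zero fiber, and let $X$ be its intersection with a general linear subspace of $\CC^D$ of dimension $\ell$. This subspace meets the cone of part (b) at most in the origin. By Bertini's theorem, $X-\{0\}$ is smooth of dimension $\ell-R>0$.

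Thus $X$ is a complete intersection of $R$ forms of degree $\leq h$ in $\ell$ variables, and $\omega_X$ is generated in degree $\geq\ell-hR=1$. By Lemma \ref{cone}, $X$ has rational singularities. By (R2), so does $F$ at the origin, and then everywhere, because $F$ is a cone.

The image of $\Psi_{h,S,D}$ is an open $\Gm$-stable neighborhood of $0$, so the map is surjective. The cone $F$ is normal and connected, hence integral. The components of $\Psi_{h,S,D}$ form a regular sequence, so the coordinate ring of any fiber has a filtration with associated graded ring $\CC[F]$. Hence all fibers are integral.
\end{proof}

\ssec{Construction of charts}

\sssec{Proof of Proposition \ref{existence}}
Choose a $B^-$-reduction $\cP$ of $E$ with $\|\tau\|=\|E\|$, a rigidifying divisor $S$ of degree $O(n(E))$, and a section of the $\cU$-torsor $\cP$ over $S$. Choose a colored set $D\subset C-S$ with $d_i+\tau_i$ points of color $i$.

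If $b$ is large, Corollary \ref{reduced} applies to $D$ and to all the sets $D-\{x\}$. So the fiber of $\Psi_{h,S,D}$ over $\cP$ is non-empty, and its intersection with each hyperplane $y_x=0$ has smaller dimension. Therefore $\cP\simeq\cP_y$ for some $y$ all of whose coordinates are non-zero. At a point $x$ of color $i$, the vector $\exp(y_xe_x)v^\lambda$ then has a pole of order exactly $\langle\lambda,\alpha_i^\vee\rangle$. Hence the $\cT^\lambda(-\langle\lambda,D\rangle)$ are subbundles of $V^\lambda_E$, and they define a $B$-reduction of degree $d$. \qed

\sssec{}
Let $\kappa$ be a quasi-map to $E/B$. We say that a chart $\sigma$ is {\it adapted} to $\kappa$ if the two are generically opposite, and the divisor of the corresponding point of $Z^\delta$ has the form $D'+D''$, where $D''$ is the defect of $\kappa$ and $D'$ is a colored set disjoint from $D''$.

In this case $D'$ has $d'_i+\tau_i$ points of color $i$. We have $u_x=\exp(y_xe_x)$ with $y_x\neq0$ for $x\in D'$, and $u_x=1$ for $x\in\on{supp}D''$.

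\begin{lem} \label{adapted}
There is a constant $c_*$ such that for any finite set of quasi-maps to $E/B$ there is a chart with $\|\tau\|\leq c_*n(E)$ which is adapted to all of them.
\end{lem}

\begin{proof}
Let $\tau^0$ be the type of a reduction with $\|\tau^0\|=\|E\|$. For a suitable $k=O(n(E))$, the coweight $-\tau^0+2k\rho^\vee$ satisfies the hypothesis of Proposition \ref{existence} and pairs to at least $2g+1$ with every simple root. So there is a chart of some type $\tau$ with $\|\tau\|=O(n(E))$.

Let $\Sigma$ be a connected component of the scheme of charts of this type. The normal bundle of any $\sigma\in\Sigma$ is filtered by the $\cT^\alpha$, $\alpha>0$, and $H^1(C,\cT^\alpha(-x))=0$ for all $x$. Hence $\Sigma$ is smooth, and the evaluation map $\Sigma\to(E/B^-)_x$ is smooth for every $x\in C$.

The saturation of $\kappa$ stratifies $E/B^-$ by relative Schubert cells, and their preimages in $C\times\Sigma$ are smooth of the same codimension. By generic smoothness, a general $\sigma\in\Sigma$ misses the cells of codimension $\geq2$ and is transversal to those of codimension $1$. It also lies in the open cell over the finitely many points of the defect. The part of color $i$ in $D'$ is the pull-back by $\sigma$ of the $i$-th Schubert divisor, so such a $\sigma$ is adapted to $\kappa$. Finitely many dense open subsets of $\Sigma$ have a common point.
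\end{proof}

\section{Proof of Theorem \ref{main}}

\ssec{Induction on the colors}

Recall that $d'$ is the degree of the saturation of a quasi-map.

\begin{thm} \label{induction}
There are constants $c_0\leq c_1\leq\dots\leq c_r$ with the following property. Let $\kappa\in\QM^d(E)$ and $0\leq m\leq r$. Suppose that $d_i\geq c_mn(E)$ for all $i$, and that $d'_i\geq c_mn(E)$ for all but at most $m$ indices $i$. Then $\kappa$ is good.
\end{thm}

Theorem \ref{main} follows from the case $m=r$, as we now explain.

\sssec{Deduction of Theorem \ref{main}}
Take $c\geq c_r+1$. Then all points of $\QM^d(E)$ and of the schemes $\QM^{d-\alpha_i^\vee}(E)$ are good. This gives (b), as well as the reducedness and the dimension in (a). By Lemma \ref{adapted}, \ref{charts} and (Z4), the stack $\BunBb$ is Cohen--Macaulay. Its fibers over the smooth stack $\Bun_G$ have the expected dimension at the points in question, which gives (c).

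The quasi-maps with non-zero defect are covered by the images of the schemes $C\times\QM^{d-\alpha_i^\vee}(E)$, which have dimension $e(d)-1$. So $\Sec^d(E/B)$ is dense. It is non-empty if $c\geq b$.

It remains to show that any two points of $\Sec^d(E/B)$ lie in a common irreducible subset. Choose a chart $\sigma$ adapted to both, as in Lemma \ref{adapted}. Both points then lie in the part of $\Psi^{-1}(\sigma)$ over the open subset of $C^\delta$ formed by colored sets. If $c$ is large, Corollary \ref{reduced} shows that this part is flat over that irreducible open subset, with irreducible fibers. Hence it is irreducible. \qed

\sssec{}
For the rest of the paper we put $n=n(E)$ and fix a chart adapted to $\kappa$ with $\|\tau\|\leq c_*n$. We write $\delta=d+\tau$, $Z=Z^\delta$ and $R=\dim\Af=O(n)$. Let $z\in Z$ be the point corresponding to $\kappa$, and $D'+D''$ its divisor.

\ssec{The case $m=0$}

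Let $\delta''$ be the degree of $D''$. By (Z2), the fiber of $Z$ over $D'+D''$ has an equivariant \'etale neighborhood which is a vector bundle over an open subset
$$Y\subset Z^{\delta''}\times C^{D'}.$$
The point $z$ lies over a point $y_0\in Y$ whose classes $u_x$, $x\in\on{supp}D''$, are trivial. So the restriction of $\Psi$ to the fiber over $y_0$ is $\Psi_{h,0,D'}$. Let $z_0$ be the origin of this fiber. It lies in the closure of the $T_{ad}$-orbit of $z$.

The set $D'$ has at least $(c_0-O(1))n$ points of each color, so Corollary \ref{reduced} applies if $c_0$ is large. The components of $\Psi$ therefore form a regular sequence on the fiber over $y_0$. It follows that $\Psi^{-1}(0)$ has codimension $R$ at $z_0$ and is flat over $Y$ there, with a fiber that has rational singularities. The base $Y$ has rational singularities by (Z4). By (R3), $z_0$ is good, and by \ref{good} so is $z$.

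\ssec{The inductive step}

\sssec{}
Let $m\geq1$, and assume Theorem \ref{induction} for $m-1$. The constant $c_m\geq c_{m-1}$ will be chosen at the end. The constants implied below may depend on $c_{m-1}$, but not on $c_m$. Put
$$J=\{i\in I: d'_i<c_mn\},\qquad |\delta_J|=\sum_{i\in J}\delta_i.$$
We may assume that $|J|=m$.

Let $\xi$ be the cocharacter of $T_{ad}$ with $\langle\alpha_i,\xi\rangle=1$ for $i\in J$ and $\langle\alpha_i,\xi\rangle=0$ otherwise. From now on all gradings refer to $\xi$. By \ref{zastava}, the functions on $Z$ have non-negative degrees and are generated in degrees $O(1)$. So we have the fixed locus $Z^0$ and an affine retraction
$$\pi:Z\to Z^0,\qquad \pi(z')=\lim_{t\to0}\xi(t)z'.$$
Over the colored sets, $\pi$ is a vector bundle of rank $|\delta_J|$, whose linear coordinates have degree $1$. Since $Z$ is irreducible, $Z^0$ is irreducible of codimension $|\delta_J|$.

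Put $q=\pi(z)$. By \ref{good}, it suffices to prove that $q$ is good.

\sssec{}
For $j\notin J$ and $z'\in Z$, count the points $x$ at which the divisor of $z'$ has multiplicity exactly $\alpha_j^\vee$ and $u_x\neq1$. This number does not exceed $d'_j(z')+\tau_j$. By (Z2) it is lower semicontinuous, and it is not changed by $\pi$. At $q$ it equals $d'_j(\kappa)+\tau_j$.

Hence $q$ has an affine neighborhood $V\subset Z^0$ such that
$$d'_j(z')\geq c_mn\qquad\text{for all } j\notin J,\ z'\in Z_V:=\pi^{-1}(V).$$
Let $W\subset Z_V$ be the set of points which are not good. It is closed and stable under $\xi$.

\begin{lem} \label{small}
If $c_m\geq(1+c_*)c_{m-1}$, then $\dim(W\cap\pi^{-1}(q))\leq k$ for some integer $k=O(n)$, $k\geq 0$.
\end{lem}

\begin{proof}
Every $z'\in Z_V$ is a quasi-map of degree $d$ for a bundle $E'$ with $n(E')\leq(1+c_*)n$. If $d'_i(z')\geq c_{m-1}(1+c_*)n$ for some $i\in J$, then $z'$ is good by the induction hypothesis. So for $z'\in W$ the total order of the poles of the vectors $u_xv^{\omega_i}$, $i\in J$, is $O(n)$. Denote by $\theta_x$ the contribution of $x$ to this total.

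Let $U_J\subset U^-$ be the normal subgroup generated by the root subgroups of positive degree, and $\cU_J$ its twist. The map $\pi$ preserves the divisor, and it replaces each $u_x$ by its projection along $\cU_J$ to the subgroup of degree zero. Suppose now that $\pi(z')=q$. At the points of $D'$ whose color is not in $J$, the classes $u_x$ of $z'$ are those of $q$. At all other points the classes of $q$ are trivial, so those of $z'$ have representatives $u_x\in\cU_J(\cK_x)$.

The map $u\mapsto(uv^{\omega_i})_{i\in J}$ is a closed embedding of $U_J$. Hence $\log u_x$ has a pole of order at most $\nu=O(\theta_x)$. Let $t$ be a uniformizer at $x$. By the Campbell--Hausdorff formula, the class of $u_x$ modulo $\cU_J(\cO_x)$ depends only on $\log u_x$ modulo $t^{h\nu}$. So it depends on $O(\theta_x)$ parameters.

There are finitely many possible collections $(\theta_x)$, and each of them accounts for a set of dimension $O(\sum\theta_x)=O(n)$.
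\end{proof}

\sssec{}
Let $F\subset Z_V$ be the fiber of $\Psi$ through $q$. The point $\Psi(q)$ is fixed by $\xi$. So $F$ is defined by $R$ homogeneous equations, of degrees between $0$ and $h$.

Since $\CC[Z_V]$ is generated in bounded degrees, there is an integer $w=O(1)$, $w\geq1$, and a finite-dimensional space of functions of degree $w$ whose common zero locus is $V$. Let $f_1,\dots,f_k$ be general elements of this space, with $k$ as in Lemma \ref{small}, and put
$$X=F\cap\{f_1=\dots=f_k=0\}.$$
We now fix $c_m\geq(1+c_*)c_{m-1}$ so large that
\begin{equation} \label{choice}
|\delta_J|>hR+wk.
\end{equation}
This is possible because $|\delta_J|\geq(c_m-O(1))n$, while the right-hand side is $O(n)$.

\begin{prop} \label{cut}
After shrinking $V$ around $q$, the scheme $X$ has pure codimension $R+k$ in $Z_V$ and has rational singularities.
\end{prop}

\begin{proof}
The cone $W\cap\pi^{-1}(q)$ has dimension at most $k$, so the $f_j$ have no common zero on it other than $q$. The quotient of $(W\cap X)-V$ by $\Gm$ is projective over $V$, and we have just seen that its image does not contain $q$. After shrinking $V$, we may therefore assume that $X-V$ is disjoint from $W$.

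Outside of $W$ the scheme $F$ has codimension $R$ and rational singularities. Outside of $V$ our linear system has no base points. By (R4), $X-V$ has pure codimension $R+k$ and rational singularities.

Every component of $X$ has codimension at most $R+k$. On the other hand, $V$ has codimension $|\delta_J|>R+k$, by \eqref{choice}. So $X-V$ is dense in $X$, and $X$ has pure codimension $R+k$. As $Z$ is Cohen--Macaulay, the $R+k$ equations of $X$ form a regular sequence at each point of $X$, and $X$ is Cohen--Macaulay. Thus conditions (i) and (ii) of Lemma \ref{cone} hold.

Let us check (iii). The sheaf $\omega_Z$ is torsion free, so a section of it over $Z_V$ is determined by its restriction to the part lying over the colored sets. This part is a vector bundle of rank $|\delta_J|$ over a smooth variety with trivial action, and its linear coordinates have degree $1$. Hence $\Gamma(Z_V,\omega_Z)$ lives in degrees $\geq|\delta_J|$. By adjunction, $\Gamma(X,\omega_X)$ is a quotient of this module, with the degrees lowered by the sum of the degrees of the equations. So it lives in degrees
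$$\geq|\delta_J|-hR-wk>0.$$
Lemma \ref{cone} now applies.
\end{proof}

\sssec{}
The point $q$ lies in $X$. By Proposition \ref{cut}, the scheme $F$ has codimension $R$ at $q$, and $f_1,\dots,f_k$ is a regular sequence in its local ring at $q$, with a quotient that has rational singularities. By (R2), $F$ has rational singularities at $q$. So $q$ is good. This completes the proof of Theorem \ref{induction}, and hence of Theorems \ref{main} and \ref{parabolic}. \qed

\end{document}
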